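# A short proof that the $D_4^{(3)}$-crystals $B_l$ are perfect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kashiwara, Misra, Okado and Yamada defined explicit crystals $B_l$ of type $D_4^{(3)}$ and proved that $B_l$ is perfect of level $l$. We give a short proof. We realize $B_l$ as a set of $3\times3$ matrices, so that its $A_2$-structure follows from the RSK correspondence. We control the underlying module by the single relation $e_1e_0v=f_2f_1v$, and identify its crystal with $B_l$ in three steps. The proof produces a crystal base, not only a base up to signs.

## 1. Introduction

### The theorem

Let $U=U_q'(D_4^{(3)})$ be the $\mathbb Q(q)$-algebra with the usual generators $e_i,f_i,t_i^{\pm1}$ ($i=0,1,2$), where

$$
(\langle h_i,\alpha_j\rangle)=\begin{pmatrix}2&-1&0\\-1&2&-3\\0&-1&2\end{pmatrix},\qquad q_0=q_1=q,\quad q_2=q^3,\qquad c=h_0+2h_1+3h_2 .
$$

All modules are finite-dimensional, with weights in $P_{cl}=\bigoplus\mathbb Z\Lambda_i$. Put $\theta=-\alpha_0=2\alpha_1+\alpha_2=\Lambda_1-2\Lambda_0$. We write $[n]=(q^n-q^{-n})/(q-q^{-1})$, and $e_i^{(n)},f_i^{(n)}$ for divided powers.

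Fix $l\ge1$. The crystal $B_l$ of [KMOY, §4] consists of the $(x_1,x_2,x_3,\bar x_3,\bar x_2,\bar x_1)\in\mathbb Z_{\ge0}^6$ with $x_3\equiv\bar x_3 \pmod 2$ and

$$s:=x_1+x_2+\tfrac12(x_3+\bar x_3)+\bar x_2+\bar x_1\le l .$$

Put $z_1=\bar x_1-x_1$, $z_2=\bar x_2-\bar x_3$, $z_3=x_3-x_2$, $z_4=\frac12(\bar x_3-x_3)$, and form the lists

$$
\begin{aligned}
Z_0&=(0,\ z_1,\ z_1+z_2,\ z_1+z_2+3z_4,\ z_1+z_2+z_3+3z_4,\ 2z_1+z_2+z_3+3z_4),\\
Z_1&=(0,\ z_3,\ z_2+z_3),\qquad Z_2=(0,\ z_4).
\end{aligned}
$$

The operator $\tilde f_i$ adds the $k$-th vector below, where $k$ is the first position at which $Z_i$ is maximal. The operator $\tilde e_i$ subtracts the $k$-th vector, where $k$ is the last such position. A result outside $B_l$ is read as $0$.

- $i=0$: $(1,0,0,0,0,0)$, $(0,0,1,1,0,-1)$, $(0,0,2,0,-1,0)$, $(0,1,0,-2,0,0)$, $(1,0,-1,-1,0,0)$, $(0,0,0,0,0,-1)$.
- $i=1$: $(-1,1,0,0,0,0)$, $(0,0,-1,1,0,0)$, $(0,0,0,0,-1,1)$.
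- $i=2$: $(0,-1,2,0,0,0)$, $(0,0,0,-2,1,0)$.

In [KMOY] these conditions on $k$ are written out as inequalities. For $i=1,2$ the rules are the Kang–Misra description [KM] of the $G_2$-crystal $\bigsqcup_{s=0}^lB(s\theta)$.

Write $\varepsilon=\sum\varepsilon_i\Lambda_i$ and $\varphi=\sum\varphi_i\Lambda_i$.

**Theorem.** *For every $l\ge1$, the crystal $B_l$ is perfect of level $l$. More precisely:*

- **(P1)** *$B_l\otimes B_l$ is connected.*
- **(P2)** *$\mathrm{wt}(B_l)\subset l\theta-\mathbb Z_{\ge0}\alpha_1-\mathbb Z_{\ge0}\alpha_2$, and exactly one element has weight $l\theta$.*
- **(P3)** *Some finite-dimensional $U$-module has a crystal base $(L,B)$ with $B\cong B_l$.*
- **(P4)** *$\langle c,\varepsilon(b)\rangle\ge l$ for all $b\in B_l$.*
- **(P5)** *$\varepsilon$ and $\varphi$ map $\{b:\langle c,\varepsilon(b)\rangle=l\}$ bijectively onto the dominant weights of level $l$.*

The definition of perfectness [KMN1] asks in (P3) only for a crystal pseudobase, and $(L,B\sqcup -B)$ is one.

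### Previous work

The theorem, with a pseudobase in (P3), is the main result of [KMOY]. Nearly all the work there goes into (P3).

To my knowledge, that is the only existing proof for general $l$. Level one is covered uniformly in [BFKL]. Naoi [N] treats the other node of $D_4^{(3)}$ and refers to [KMOY] for this one. The uniform construction of Jang and Scrimshaw [JS] concerns special nodes, and this node is not special. One can obtain the existence of *some* pseudobase from the criterion of [KMN2] and the general character formula for Kirillov–Reshetikhin modules [H]. That route uses a much deeper theorem and does not determine the $0$-arrows.

### What is new

Each of the three long parts of the proof of (P3) is replaced.

| Task | In [KMOY] | Here |
|---|---|---|
| $B_l$ is a union of $A_2$-crystals | Classification of components, induction on $l$, four appendices of tables | A matrix model and RSK (§2) |
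| Construct the module and its form | Full $R$-matrix, fusion, and a criterion from [KMN2] | One relation, $e_1e_0v=f_2f_1v$ (§3) |
| Identify its crystal with $B_l$ | A uniqueness theorem proved by nested inductions | Three direct steps (§4) |

In addition, one averaging identity replaces the case analysis for (P4) and (P5). No result of [KMOY] is used. Their general uniqueness theorem and the coherence of the family $\{B_l\}$ are separate results, which are not treated here.

Several ideas are borrowed. The proof of Proposition 5 specializes the polarization argument of [KMN2]. Lemma 3 is analogous to spanning arguments for current algebras, as in [CM]. Beginning §4 with the largest $A_2$-component follows [KMOY], and so does the proof of (P1). Kwon [Kw] used RSK in a different way for other Kirillov–Reshetikhin crystals.

### Standard facts

Let $A\subset\mathbb Q(q)$ be the ring of functions regular at $0$. Order $\mathbb Q(q)$ by the sign for small $q>0$. Let $\rho$ be the anti-involution of $U$ with

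$$\rho(t_i)=t_i,\qquad \rho(e_i)=q_i^{-1}t_i^{-1}f_i,\qquad\rho(f_i)=q_i^{-1}t_ie_i .$$

A *form* on a module means a symmetric bilinear form with $(gx,y)=(x,\rho(g)y)$. We write $\|x\|^2=(x,x)$.

For $J\subsetneq\{0,1,2\}$, the subalgebra $U_J$ is of finite type, and we use its basic crystal theory [K1]. Its modules are semisimple. The simple module $V(\mu)$ has a crystal base $(L(\mu),B(\mu))$ generated by a highest weight vector, and $B(\mu)$ has unique highest and lowest elements. Duals and tensor products of such crystals are unions of such crystals. We also use the following.

**(F1)** $V(\mu)$ has a unique form for which the highest weight vector has $\|\cdot\|^2=1$. This form is $A$-valued on $L(\mu)$, and $B(\mu)$ is orthonormal modulo $q$ [K1, §5.1].

**(F2)** If $e_ix=0$ and $0\le k\le\langle h_i,\mathrm{wt}\,x\rangle$, then $\tilde f_i^kx=f_i^{(k)}x$, and $\|f_i^{(k)}x\|^2\in(1+qA)\|x\|^2$ for any form. The same holds for $e_i^{(k)}x$ if $f_ix=0$ and $0\le k\le-\langle h_i,\mathrm{wt}\,x\rangle$. This is the rank one case of (F1).

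**(F3)** For $J=\{0,1\}$, of type $A_2$, every element of $B(\mu)$ is obtained from the lowest one by some $\tilde e_1^{\,k}\tilde e_0^{\,m}\tilde e_1^{\,n}$ [K2].

**Lemma 1.** *Let $M$ be a $U_J$-module with a positive definite form, and put $L(M)=\{x:\|x\|^2\in A\}$.*

1. *Some isomorphism $M\cong\bigoplus_r V(\mu_r)$ carries $L(M)$ to $\bigoplus_r L(\mu_r)$. In particular, $L(M)$ is a crystal lattice.*
2. *Suppose $\xi\in L(M)/qL(M)$ is killed by all $\tilde f_i$ $(i\in J)$, and its weight is the lowest weight of $B(\mu)$. Then there is a map $\chi:B(\mu)\to L(M)/qL(M)$ that commutes with all $\tilde e_i,\tilde f_i$ $(i\in J)$ and sends the lowest element to $\xi$.*

*Proof.* Write $M$ as an orthogonal sum of simple modules. Scale each highest weight vector so that its $\|\cdot\|^2$ has order $0$ or $1$ at $q=0$. By (F1), if $x\in q^nL(\mu_r)\setminus q^{n+1}L(\mu_r)$, then $\|x\|^2$ has order $2n$ or $2n+1$. A sum of nonnegative elements lies in $A$ exactly when each term does. This proves (1).

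In (2), $\xi$ is a linear combination of the lowest elements of those $B(\mu_r)$ with $\mu_r=\mu$. Take the same combination of the identifications $B(\mu)\to B(\mu_r)$. ∎

## 2. The crystal $B_l$ as a set of matrices

We use the signature rule. In a word in $+$ and $-$, repeatedly cancel adjacent pairs $-+$. Then $\tilde f$ changes the last surviving $+$, and $\tilde e$ changes the first surviving $-$. The result is $0$ if there is no such sign.

Suppose the word is divided into blocks of the form $+^p-^m$. The *height* of a block is the number of pluses minus the number of minuses, counted from the start of the word to the end of that block's pluses. Then $\varphi$ is the maximal height. The operator $\tilde f$ acts in the first highest block, and $\tilde e$ in the last. They give $0$ exactly when that block lacks the required sign. For $\tilde f$ this can happen only in the first block of the word, and for $\tilde e$ only in the last.

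Let $\mathcal M_l$ be the set of $3\times3$ matrices $(a_{ij})$ of nonnegative integers with sum $l$. Write $[ij|km]$ for the block $+^{a_{ij}}-^{a_{km}}$. Changing a $+$ in this block means moving one unit from position $ij$ to position $km$. Changing a $-$ means the reverse move. Define operators $\tilde e_i,\tilde f_i$ by the words

$$
\begin{aligned}
\sigma_0&=[11|21]\,[12|22]\,[13|23]\ \ [32|31]\,[22|21]\,[12|11],\\
\sigma_1&=[21|31]\,[22|32]\,[23|33]\ \ [33|32]\,[23|22]\,[13|12],\\
\sigma_2&=[31|23]\,[32|13].
\end{aligned}
$$

Write $\alpha_0=\epsilon_1-\epsilon_2$ and $\alpha_1=\epsilon_2-\epsilon_3$, so that $\alpha_2=2\epsilon_3-\epsilon_1-\epsilon_2$. A matrix has weight $\sum a_{ij}(\epsilon_i-\epsilon_j)$.

We identify $B_l$ with $\{a\in\mathcal M_l: a_{33}=0,\ a_{23}a_{32}=0\}$ by

$$
a=\begin{pmatrix}l-s&\bar x_1&\bar x_2\\ x_1&a_{22}&a_{23}\\ x_2&a_{32}&0\end{pmatrix},\qquad x_3=a_{22}+2a_{23},\quad \bar x_3=a_{22}+2a_{32}.
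$$

Thus $a_{22}=\min(x_3,\bar x_3)$ and $z_4=a_{32}-a_{23}$.

**Proposition 2.**

1. *The operators of $B_l$ are given by the words $\sigma_i$. Moreover,*
$$\varphi_0=l-s+\max Z_0,\qquad \varphi_1=x_1+\max Z_1,\qquad\varphi_2=x_2+\max Z_2.\tag{2.1}$$
2. *Every $\{0,1\}$-component of $B_l$ is a crystal $B(\mu)$ of type $A_2$.*
3. *On $B_l$, the operators $\tilde e_0,\tilde f_0$ commute with $\tilde e_2,\tilde f_2$.*

*Proof.* (1) Since $a_{33}=a_{23}a_{32}=0$, the blocks involving positions $23$, $32$ or $33$ merge as follows:

$$
\begin{aligned}
{}[13|23][32|31]&=+^{a_{13}+a_{32}}-^{a_{23}+a_{31}},\\
[22|32][23|33][33|32][23|22]&=+^{x_3}-^{\bar x_3},\\
[31|23][32|13]&=+^{a_{31}+a_{32}}-^{a_{23}+a_{13}}.
\end{aligned}\tag{2.2}
$$

In each of these subwords, only the last $+$ or the first $-$ can be changed. These signs never lie in a block involving $33$. If $a_{32}>0$, they do not lie in a block involving $23$, and vice versa. So the operators preserve $B_l\sqcup\{0\}$.

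By (2.2),
$$\sigma_1=(+^{x_1}-^{x_2})(+^{x_3}-^{\bar x_3})(+^{\bar x_2}-^{\bar x_1}),$$
and these three blocks have heights $x_1+Z_1$. The blocks of $\sigma_2$ have heights $x_2+Z_2$. The blocks of $\sigma_0$ have heights
$$a_{11}+Z_0+(0,0,2a_{32},2a_{23},0,0).$$
The fourth of these heights minus the third is $a_{32}-a_{23}$. So the last summand is nonzero only at a position where the height is not maximal. Dropping it changes neither the maximum nor the positions where it is attained.

In all three cases, the move in the $k$-th block adds the $k$-th vector listed in §1. This proves (1).

(2) The first halves of $\sigma_0$ and $\sigma_1$ define the usual *row operators* on $\mathcal M_l$. Transposing gives the *column operators*. The RSK correspondence is a bijection
$$\mathcal M_l\longrightarrow\bigsqcup_\lambda B(\lambda)\times B(\lambda),$$
where $\lambda$ runs over the partitions of $l$ with at most three parts. Under it, the row operators act on the first factor only, and the column operators on the second only. Indeed, crystal operators on words commute with insertion and fix the recording tableau [LLT], and transposition exchanges the two tableaux [Kn]. See also [vL].

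The second half of $\sigma_i$ is the column word, read backwards with the signs exchanged. It therefore describes the dual of the second factor. Concatenating sign words is the tensor product rule. Hence $\sigma_0$ and $\sigma_1$ make $\mathcal M_l$ a union of tensor products of $B(\lambda)$ with its dual. By (1), $B_l$ is a union of components of $\mathcal M_l$.

(3) An element of $B_l$ is determined by its upper left $2\times2$ corner together with the first and third words of (2.2), because these two words determine $a_{32}-a_{23}$. The $0$-operators read and change only the corner and the first word. The $2$-operators read and change only the third word. ∎

## 3. The module

Let $V$ have a basis consisting of vectors $v_{ij}$ of weight $\epsilon_i-\epsilon_j$ ($1\le i\ne j\le3$) and vectors $\zeta_0,\zeta_1$ of weight $0$. Define

$$
\begin{aligned}
f_0&:\ v_{12}\mapsto\zeta_0\mapsto[2]v_{21},\quad\zeta_1\mapsto v_{21},\quad v_{13}\mapsto v_{23},\quad v_{32}\mapsto v_{31},\\
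f_1&:\ v_{23}\mapsto\zeta_1\mapsto[2]v_{32},\quad\zeta_0\mapsto v_{32},\quad v_{21}\mapsto v_{31},\quad v_{13}\mapsto v_{12},\\
f_2&:\ v_{31}\mapsto v_{23},\quad v_{32}\mapsto v_{13},
\end{aligned}
$$

with all other basis vectors sent to $0$. Put $e_i=\tau f_i\tau$, where $\tau v_{ij}=v_{ji}$ and $\tau\zeta_i=\zeta_i$.

This is the well-known eight-dimensional $U$-module, and the relations are quickly checked. For $i=0,1$ it is the adjoint module of $U_q(\mathfrak{sl}_3)$. The relation for $[e_2,f_2]$ is clear. Up to $\tau$, five relations remain. By weights, $f_0f_2=f_2f_0$ needs checking only on $v_{32}$, where both sides give $v_{23}$. Likewise $e_0f_2=f_2e_0$ needs checking only on $v_{31}$, where both sides give $v_{13}$. Finally, $[e_1,f_2]$ and the two Serre expressions in $f_1,f_2$ lower some $\epsilon$-coordinate by $3$, so they vanish.

Let $V_x$ be $V$ with $e_0,f_0$ replaced by $xe_0,x^{-1}f_0$. Use the coproduct $\Delta e_i=e_i\otimes t_i^{-1}+1\otimes e_i$, $\Delta f_i=f_i\otimes1+t_i\otimes f_i$, and set

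$$v=v_{21}^{\otimes l}\in V_{q^{1-l}}\otimes V_{q^{3-l}}\otimes\dots\otimes V_{q^{l-1}},\qquad W=Uv .$$

Let $x\{k\}$ denote $v$ with its $k$-th factor replaced by $x$. Then
$$e_0v=q^{l-1}\sum_k\zeta_0\{k\},\qquad e_1e_0v=\sum_kq^{k-1}v_{23}\{k\}=f_2f_1v .$$
Thus $v$ satisfies

$$\mathrm{wt}\,v=l\theta,\qquad e_1v=e_2v=0,\qquad e_1e_0v=f_2f_1v.\tag{R}$$

Let $U^-$ be the unital subalgebra generated by $f_1$ and $f_2$.

**Lemma 3.** *Let $v$ be a vector satisfying* (R) *in any $U$-module, and put $u_k=e_0^{(k)}v$. Then $Uv=\sum_{k\ge0}U^-u_k$. In particular, the weights of $Uv$ lie in $l\theta-\mathbb Z_{\ge0}\alpha_1-\mathbb Z_{\ge0}\alpha_2$, and $v$ spans the weight space of $l\theta$ in $Uv$.*

*Proof.* By induction, the Serre relation gives $e_1e_0^k=[k]e_0^{k-1}e_1e_0-[k-1]e_0^ke_1$. Since $e_0$ commutes with $e_2,f_1,f_2$, we get
$$e_2u_k=0,\qquad e_1u_k=e_0^{(k-1)}f_2f_1v=f_2f_1u_{k-1}\qquad(k\ge1).\tag{3.1}$$
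So $X=\sum U^-u_k$ is stable under $e_0$ and $U_{\{1,2\}}$. It remains to treat $f_0$.

Let $X[n]$ be the $q^n$-eigenspace of $t_0$ in $X$. The weights of $X$ lie in the root lattice of $G_2$, and the Weyl group of $G_2$ contains $-1$. Hence $\dim X[n]=\dim X[-n]$. For $n\ge0$, the map $e_0^n:X[-n]\to X[n]$ is injective by $\mathfrak{sl}_2$-theory in the ambient module, so it is bijective.

Given $x\in X[-n]$, choose $x'\in X[-n-2]$ with $e_0^{n+2}x'=e_0^{n+1}x$. Then $x-e_0x'$ is killed by $e_0^{n+1}$, and hence by $f_0$. By descending induction on $n$, the space $X$ is generated under $e_0$ by $t_0$-eigenvectors killed by $f_0$. So $f_0X\subset X$. ∎

For $W$, the bound on the weights gives
$$f_0f_1^nv=0\qquad(n\ge0).\tag{3.2}$$
Put $y=f_2f_1v=e_1e_0v$. Since $f_2v=0$, Lemma 3 shows that $y$ spans the weight space of $l\theta-\alpha_1-\alpha_2$ in $W$.

**Lemma 4.** *$W$ has a form with $\|v\|^2=1$.*

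*Proof.* Let $U$ act on $W^*$ by $(g\xi)(w)=\xi(\rho(g)w)$. This module has the same weights as $W$. Let $v^*$ be its vector of weight $l\theta$ with $v^*(v)=1$.

We show that $v^*$ satisfies (R). It is killed by $e_1$ and $e_2$ for weight reasons. It remains to compare $e_1e_0v^*$ and $f_2f_1v^*$ on $y$. We have $e_1e_2y=[l]v$, and by (3.2),
$$f_0f_1y=e_1f_0e_0f_1v-[l-1]f_0e_0v=\bigl([2l-1][l]-[l-1][2l]\bigr)v=[l]v .$$
Inserting the factors from the definition of $\rho$ gives
$$\rho(e_1e_0)y=q^{l-1}[l]v=\rho(f_2f_1)y,$$
as required.

Hence $v\oplus v^*\in W\oplus W^*$ satisfies (R). By Lemma 3, for every $g\in U$ the component of $g(v\oplus v^*)$ of weight $l\theta$ is a multiple of $v\oplus v^*$. This says that $v^*(gv)=v^*(\rho(g)v)$. Therefore
$$(gv,g'v):=v^*(\rho(g)g'v)=v^*(\rho(g')gv)$$
is well defined, and it is a form. ∎

**Proposition 5.** *The form on $W$ is positive definite. As a $U_{\{1,2\}}$-module, $W$ is an orthogonal sum $\bigoplus_{j=0}^lW_j$ with $W_j\cong V(j\theta)$. For $0\le k\le l$, the summand $W_{l-k}$ has a highest weight vector $w_k$ with*
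$$\|w_k\|^2\in1+qA,\qquad w_k\equiv u_k\pmod{qL(W)}.$$

*Proof.* By Lemma 3, $W/(f_1W+f_2W)$ is spanned by the $u_k$, which have the distinct weights $(l-k)\theta$. So $W=\bigoplus_{j=0}^lW_j$, where each $W_j$ is $V(j\theta)$ or $0$. Nonisomorphic simple summands are orthogonal.

By (F2) and (3.2), both $\|u_k\|^2$ and $\|y\|^2$ lie in $1+qA$. Also $f_0y=0$, and $e_1u_k=e_0^{(k-1)}y$ for $k\ge1$ by (3.1). So (F2) gives $\|e_1u_k\|^2\in A$.

We use induction on $k$. Assume that the form is positive definite on $W'=\bigoplus_{j>l-k}W_j$, and put $L'=L(W')$. Write $u_k=w_k+r$ with $w_k\in W_{l-k}$ and $r\in W'$. Then $e_2r=0$ and $e_1r=e_1u_k\in L'$.

We claim that $r\in qL'$. If not, then $r'=q^mr$ lies in $L'\setminus qL'$ for some $m\ge0$. Write $r'=\sum_nf_1^{(n)}r_n$ with $e_1r_n=0$. Then
$$e_1r'=\sum_{n\ge1}[l-k+n+1]\,f_1^{(n-1)}r_n\in L'.$$
The terms are orthogonal, so each lies in $L'$. Since $[N]^{-1}\in qA$ for $N\ge2$, we get $\tilde e_1r'=\sum_{n\ge1} f_1^{(n-1)}r_n\in qL'$. Also $\tilde e_2r'=0$. By Lemma 1(1), $(l-k)\theta$ is then a highest weight of $W'$, a contradiction.

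So $r\in qL'$, and $\|w_k\|^2=\|u_k\|^2-\|r\|^2\in1+qA$. Thus $W_{l-k}\neq0$, and by (F1) the form is positive definite on it. ∎

## 4. The crystal of $W$ is $B_l$

Put $L=L(W)$ and $H=L/qL$. By Lemma 1 for $J=\{0,1\}$ and $J=\{1,2\}$, the lattice $L$ is stable under all $\tilde e_i,\tilde f_i$. By Proposition 5 and (F1), it is the $G_2$-crystal lattice generated by the $w_k$.

Hence there is a weight-preserving bijection $\psi$ from $B_l$ onto a basis of $H$ that commutes with the $1$- and $2$-operators and satisfies
$$\psi\bigl(kE_{11}+(l-k)E_{21}\bigr)=\tilde e_0^{\,k}v\qquad(0\le k\le l).\tag{4.1}$$
Here the $E_{ij}$ are matrix units, vectors of $L$ are read modulo $qL$, and $\psi(0)=0$.

Call $b\in B_l$ *good* if $\psi$ commutes with $\tilde e_0$ and $\tilde f_0$ on the whole $0$-string of $b$. To prove (P3), we show that every element is good.

The $0$- and $2$-operators commute on $B_l$ by Proposition 2. They also commute on $H$, since $U_{\{0\}}$ and $U_{\{2\}}$ commute. Therefore
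$$\text{goodness is constant along $2$-strings.}\tag{4.2}$$

Write $\langle ij,km,\dots\rangle$ for the set of matrices in $B_l$ supported on the listed positions, and put $\tilde f_i^{\max}b=\tilde f_i^{\varphi_i(b)}b$. All moves below are read directly from the words $\sigma_i$.

### Step 1. The $\{0,1\}$-component $T$ of $lE_{31}$ is good

The element $lE_{31}$ is lowest in $T$. Its image $\psi(lE_{31})=f_1^{(l)}v$ is killed by $f_0$ and $f_1$. By Proposition 2(2) and Lemma 1(2), there is a map $\chi:T\to H$ that commutes with the $0$- and $1$-operators and agrees with $\psi$ at $lE_{31}$.

The set $G=\{b\in T:\chi(b)=\psi(b)\}$ is a union of $1$-strings. We show that $G=T$.

The $1$-string of $lE_{31}$ consists of the elements
$$b_n=(l-n)E_{21}+nE_{31}\qquad(0\le n\le l).$$
Each $b_n$ is killed by $\tilde f_0$. Starting from $b_n$, the operator $\tilde e_0$ makes $l-n$ moves $21\to11$, then $n$ moves $31\to32$, then $l-n$ moves $11\to12$. The union of these $0$-strings is
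$$S=\langle11,21,31\rangle\cup\langle11,31,32\rangle\cup\langle11,32,12\rangle .$$
By (F3), it suffices to show that $S\subset G$. We have $b_0\in G$, so $\langle11,21\rangle\subset G$ by (4.1). Taking $1$-strings gives $\langle11,21,31\rangle\subset G$.

Next, in $B_l$ we have
$$\tilde e_0^{\,2l-n}\tilde f_2^{\,n}\tilde f_1^{\,n}b_0=(l-n)E_{12}+nE_{13}=\tilde e_1^{\,n}\tilde e_0^{\,2l}b_0.\tag{4.3}$$
In particular, $\tilde f_2^nb_n\in T$.

The two outer expressions in (4.3) are also equal in $H$ when $b_0$ is replaced by $v$. Indeed, by (F2) they are represented by
$$e_0^{(2l-n)}f_2^{(n)}f_1^{(n)}v\qquad\text{and}\qquad e_1^{(n)}e_0^{(2l)}v,$$
because each divided power is applied to a vector that the opposite generator kills for weight reasons. Both vectors have $\|\cdot\|^2\in1+qA$. Both lie in the weight space of $-(l\theta-n\alpha_1)$, which is one-dimensional by Lemma 3 and Weyl symmetry. Both have nonnegative coordinates in the basis of pure tensors, since the matrices of all $e_i,f_i$ have nonnegative entries. So their ratio is positive and has square in $1+qA$. Hence the ratio lies in $1+qA$.

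Applying $\chi$ to (4.3), and then $\tilde f_0^{\,2l-n}$, now gives $\chi(\tilde f_2^nb_n)=\tilde f_2^n\chi(b_n)$. Applying powers of $\tilde e_0$ gives $\tilde f_2^nb\in T$ and $\chi(\tilde f_2^nb)=\tilde f_2^n\chi(b)$ for every $b$ in the $0$-string of $b_n$. On that string $\varphi_2=n$. Thus $\tilde f_2^{\max}$ maps $S\cap G$ into $G$.

Finally, consider the chain of bijections
$$
\langle11,21,31\rangle\xrightarrow{\tilde f_2^{\max}}\langle11,21,23\rangle\xrightarrow{\tilde f_1^{\max}}\langle11,31,32\rangle\xrightarrow{\tilde f_2^{\max}}\langle11,23,13\rangle\xrightarrow{\tilde f_1^{\max}}\langle11,32,12\rangle .
$$
Each map carries the three entries to the new positions in the order listed. The first set lies in $G$, and the first and third lie in $S$, so all five lie in $G$. Hence $S\subset G$ and $G=T$. Since $\psi=\chi$ on $T$, every element of $T$ is good.

### Step 2. Every element of $\langle21,22,23,31\rangle$ is good

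The map $\tilde f_2^{\max}$ sends this set into $\langle21,22,23\rangle$. There the $1$-word is $+^{a_{21}+a_{22}+2a_{23}}-^{a_{22}}$, so $\tilde e_1$ makes the move $22\to23$ until $a_{22}=0$. The result is one of the elements $\tilde f_2^nb_n\in T$. So $\langle21,22,23\rangle\subset T$, and the claim follows from Step 1 and (4.2).

### Step 3. Every $b\in B_l$ is good

By (4.2), we may assume that $\varphi_2(b)=a_{31}+a_{32}=0$. Then the third row of $b$ is zero. Let $C$ be the $\{0,1\}$-component of $b$, and let $b^+$ be its highest element. Neither $\tilde e_0$ nor $\tilde e_1$ moves a unit into the third row from outside it, so the third row of $b^+$ is zero too.

No minus sign survives in the words $\sigma_0,\sigma_1$ of $b^+$. The end of $\sigma_1$ gives $a_{12}=0$, and then the end of $\sigma_0$ gives $a_{11}=a_{21}=0$. So
$$b^+=pE_{13}+mE_{22}+rE_{23},\qquad\sigma_0=-^m+^p-^r+^m,\qquad\sigma_1=+^{m+2r}-^m+^p,$$
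and therefore $p\ge m\ge r$. Now

$$
\begin{aligned}
b^+&\xrightarrow{\tilde f_1^{\max}}(p-m)E_{12}+mE_{13}+(m+r)E_{32}\\
&\xrightarrow{\tilde f_0^{\max}}(p-m)E_{21}+mE_{23}+(m+r)E_{31}=:d\\
&\xrightarrow{\tilde f_1^{\max}}(m-r)E_{22}+rE_{23}+(p+r)E_{31}=:b^- .
\end{aligned}
$$

The element $b^-$ has $0$-word $-^{m+p+r}+^{m-r}$, so it is the lowest element of $C$.

The $1$-word of $d$ is $+^{p-m}-^{m+r}+^{2m}$, so $d$ is the top of the $1$-string of $b^-$. Along that string, $\tilde f_1$ makes $m-r$ moves $23\to22$ and then $p-m$ moves $21\to31$. The whole string therefore lies in $\langle21,22,23,31\rangle$, and it is good by Step 2.

In particular, $\psi(b^-)$ is killed by $\tilde f_0$ and $\tilde f_1$. Lemma 1(2) gives a map $\chi':C\to H$ that commutes with the $0$- and $1$-operators and has $\chi'(b^-)=\psi(b^-)$. It agrees with $\psi$ on the $1$-string of $b^-$. By goodness, it agrees with $\psi$ on all $0$-strings meeting that string, and hence on all $1$-strings meeting those. By (F3), these cover $C$. So $\psi=\chi'$ on $C$, and $b$ is good.

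Thus $(L,\psi(B_l))$ is a crystal base of $W$ isomorphic to $B_l$. This proves (P3).

## 5. The remaining axioms

**(P2).** This follows from Lemma 3 and (P3).

**(P4) and (P5).** Let $\bar Z_0$ and $\bar Z_2$ be the ordinary averages of the lists $Z_0$ and $Z_2$. Let $\bar Z_1$ be the average of $Z_1$ with weights $\frac16,\frac46,\frac16$. Then
$$
\begin{aligned}
\bar Z_0+2\bar Z_1+3\bar Z_2&=\frac{6z_1+4z_2+2z_3+9z_4}6+\frac{z_2+5z_3}3+\frac{3z_4}2\\
&=z_1+z_2+2z_3+3z_4\\
&=s-2x_1-3x_2 .
\end{aligned}
$$
All weights have level $0$, so $\langle c,\varepsilon(b)\rangle=\langle c,\varphi(b)\rangle$. By (2.1),
$$\langle c,\varepsilon(b)\rangle-l=(\max Z_0-\bar Z_0)+2(\max Z_1-\bar Z_1)+3(\max Z_2-\bar Z_2)\ge0 .$$
This is (P4).

Equality holds exactly when all three lists are constant, that is, when $z_1=z_2=z_3=z_4=0$. These are the elements $b=(m,n,n,n,n,m)$ with $2m+3n\le l$. They have weight $0$, and (2.1) gives
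$$\varepsilon(b)=\varphi(b)=(l-2m-3n)\Lambda_0+m\Lambda_1+n\Lambda_2 .$$
Each dominant weight of level $l$ occurs exactly once. This is (P5).

**(P1).** Recall that $\tilde f_i$ acts on the first factor of $b\otimes b'$ if $\varphi_i(b)>\varepsilon_i(b')$, and on the second factor otherwise. The $G_2$-lowest elements of $B_l$ are $o_j=(l-j)E_{11}+jE_{12}$ for $0\le j\le l$. They satisfy
$$\varphi_0(o_j)=l+j,\qquad \tilde f_0o_j=o_{j-1}\quad (j>0),\qquad\varepsilon(o_0)=l\Lambda_0 .$$
So every element of $B_l$ can be taken to $o_0$ by lowering operators.

If $\tilde f_ib'\ne0$, then some power of $\tilde f_i$ takes $b\otimes b'$ to an element $b''\otimes\tilde f_ib'$. Hence every element of $B_l\otimes B_l$ is connected to some $b\otimes o_0$. There $\tilde f_1$ and $\tilde f_2$ act on the first factor, and lead to some $o_j\otimes o_0$. Finally, $\tilde f_0^{\,j}(o_j\otimes o_0)=o_0\otimes o_0$. This proves (P1) and completes the proof of the theorem. ∎

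## References

- **[BFKL]** G. Benkart, I. Frenkel, S.-J. Kang, H. Lee, *Level 1 perfect crystals and path realizations of basic representations at $q=0$*, Int. Math. Res. Not. (2006); arXiv:math/0507114.
- **[CM]** V. Chari, A. Moura, *The restricted Kirillov–Reshetikhin modules for the current and twisted current algebras*, Comm. Math. Phys. 266 (2006).
- **[H]** D. Hernandez, *Kirillov–Reshetikhin conjecture: the general case*, Int. Math. Res. Not. (2010).
- **[JS]** I.-S. Jang, T. Scrimshaw, *Special Kirillov–Reshetikhin crystals*, arXiv:2608.27949.
- **[K1]** M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991).
- **[K2]** M. Kashiwara, *The crystal base and Littelmann's refined Demazure character formula*, Duke Math. J. 71 (1993).
- **[KM]** S.-J. Kang, K. C. Misra, *Crystal bases and tensor product decompositions of $U_q(G_2)$-modules*, J. Algebra 163 (1994).
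- **[KMN1]** S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima, A. Nakayashiki, *Affine crystals and vertex models*, Internat. J. Modern Phys. A 7, Suppl. 1A (1992).
- **[KMN2]** The same authors, *Perfect crystals of quantum affine Lie algebras*, Duke Math. J. 68 (1992).
- **[KMOY]** M. Kashiwara, K. C. Misra, M. Okado, D. Yamada, *Perfect crystals for $U_q(D_4^{(3)})$*, J. Algebra 317 (2007); arXiv:math/0610873.
- **[Kn]** D. E. Knuth, *Permutations, matrices, and generalized Young tableaux*, Pacific J. Math. 34 (1970).
- **[Kw]** J.-H. Kwon, *RSK correspondence and classically irreducible Kirillov–Reshetikhin crystals*, arXiv:1110.2629.
- **[LLT]** A. Lascoux, B. Leclerc, J.-Y. Thibon, *The plactic monoid*, in M. Lothaire, *Algebraic Combinatorics on Words*, Cambridge University Press, 2002.
- **[N]** K. Naoi, *Existence of Kirillov–Reshetikhin crystals of type $G_2^{(1)}$ and $D_4^{(3)}$*, arXiv:1710.11321.
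- **[vL]** M. A. A. van Leeuwen, *Double crystals of binary and integral matrices*, arXiv:math/0605420.
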